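# Canonical Decompositions of Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$, we decompose every finite digraph canonically, along vertex sets of size bounded in terms of $k$, into parts of two kinds: parts from which no directed separation of order at most $k$ cuts off more than a bounded piece, and rings. No assumption on the connectivity is needed. As an application, we obtain an isomorphism-invariant tangle-tree theorem for digraphs. Without canonicity, the rings can be avoided and all bounds become linear in $k$.

## Introduction

Tutte's theorem cuts every 2-connected graph canonically into 3-connected graphs, cycles and $K_2$'s [19]. Carmesin and Kurkofka found its analogue for 3-connected graphs [5], and Kurkofka and Planken found one for 4-connected graphs [12]. Recently, Bourneuf, Carmesin, Kurkofka and Planken proved an approximate cactus-decomposition theorem for every connectivity [2].

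Carmesin and Kurkofka also expressed the hope that this theory extends to digraphs. There, to our knowledge, canonical structure is available only for separations of order at most one. Lovász's tight cut decomposition gives a unique list of pieces [15], and Bowler, Gut, Hatzel, Kawarabayashi, Muzi and Reich represent these pieces canonically [3]. In this paper we treat all orders.

All digraphs here are finite, paths are directed, and $k\ge1$. A *separation* of a digraph $D$ is a triple $(X,S,Y)$ of disjoint, possibly empty, sets with union $V(D)$ such that no edge goes from $X$ to $Y$. Its *sides* are $X$ and $Y$, and its *order* is $|S|$. Three examples show what a decomposition has to cope with.

* Take a transitive tournament and add a vertex joined to all others in both directions. The underlying graph is complete, yet every final segment of the tournament is a side of a separation of order one. Moreover, a middle segment is the intersection of two such sides and still has many in-neighbours and many out-neighbours. So the corner arguments used for graphs fail.
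* In the Cartesian product of two long directed cycles, every vertex is cut off by two others. Separations of small order cut off only small sets, though, and there is nothing to decompose.
* A long directed cycle can be halved by a separation of order one, but no canonical choice of such a separation exists.

The first example leads us to directed tree-decompositions, the second to unbreakability, and the third to rings.

A vertex set is *strong* if it is nonempty and induces a strongly connected digraph. We identify strong components with their vertex sets. A set $Z$ *guards* a strong set $C$ if $C$ is a strong component of $D-Z$.

**Definition (Directed tree-decomposition).** A *directed tree-decomposition* of a strongly connected digraph $D$ consists of a rooted tree $T$, a partition of $V(D)$ into nonempty *bags* $\beta(t)$ for $t\in T$, and *guards* $\gamma(t)\subseteq V(D)$. Write $C_t$ for the *cone* of $t$, the union of the bags at $t$ and its descendants. We require for every node $t$ that

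1. $\gamma(t)$ guards $C_t$;
2. the cones of the children of $t$ are the strong components of $D[C_t]-\beta(t)$.

This is a special case of the notion of Johnson, Robertson, Seymour and Thomas [11].

The *torso* of a set $\Gamma$ in a digraph $H$ is the digraph on $\Gamma$ with an edge $uv$ whenever $H$ has a path from $u$ to $v\neq u$ with no inner vertex in $\Gamma$. The torso of a bag $\beta(t)$ is taken in $D[C_t]$.

A *ring of width $w$* is a digraph whose vertex set can be partitioned into cyclically ordered classes of size at most $w$, so that every edge has its ends in the same class or in consecutive classes. A vertex set $U$ is *$(q,k)$-unbreakable* in $D$ if every separation of $D$ of order at most $k$ has a side with at most $q$ vertices of $U$.

**Theorem 1.** *For every $k$, every strongly connected digraph $D$ has a canonical directed tree-decomposition with guards of size $2^{O(k)}$ in which each bag satisfies one of the following:*

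1. *it is $(k^24^k,k)$-unbreakable in $D$;*
2. *its torso is a ring of width $O(k^3)$;*
3. *it has size $2^{O(k^2)}$.*

*Canonical* means that every isomorphism $D\to D'$ maps the cones, bags and guards of $D$ to those of $D'$. For an arbitrary digraph, apply the theorem to each strong component. Directed cycles show that outcome (2) cannot be omitted. A ring together with its guard resembles a wheel together with its hub.

Rings and exponential bounds enter only because of canonicity:

**Theorem 2.** *For every $k$, every strongly connected digraph has a directed tree-decomposition with guards of size at most $3k+1$ in which every bag is $(k,k)$-unbreakable.*

### Applications

Highly connected regions of digraphs are described by tangles, or equivalently up to constant factors by havens. A *haven of order $r$* assigns to every set $Z$ of fewer than $r$ vertices a strong component $h(Z)$ of $D-Z$, so that $h(Z')\subseteq h(Z)$ whenever $Z\subseteq Z'$. A decomposition *distinguishes* two havens if, for some node $t$, exactly one of them assigns $C_t$ to $\gamma(t)$.

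**Corollary 3.** *There is $r=2^{O(k^2)}$ such that the decomposition of Theorem 1 distinguishes every two havens of order at least $r$ that differ on some set of size at most $k$.*

Giannopoulou, Kawarabayashi, Kreutzer and Kwon proved a tangle-tree theorem for digraphs with better bounds [10]. Their theorem does not assert invariance under isomorphisms, which is what Corollary 3 adds.

**Corollary 4.** *Every strongly connected digraph without a haven of order $k+1$ has a canonical directed tree-decomposition with guards of size $2^{O(k)}$ into bags of size $2^{O(k^2)}$ and rings of width $O(k^3)$.*

By [11], this covers all strongly connected digraphs of directed tree-width less than $k$.

### What is not achieved

Like the main result of [2], Theorem 1 is approximate. It does not recover the exact theorems of [5, 12], and its guards may be larger than $k$. It also has no description by total nestedness. One step of the construction uses the automorphism group, and we do not claim an efficient algorithm.

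### More related work

Unbreakable decompositions of graphs were introduced by Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [8]. Linear bounds were obtained in [7] using Thomas's lean tree-decompositions [18], and Theorem 2 is a directed analogue of that result. Lokshtanov, Pilipczuk, Pilipczuk and Saurabh discuss the wish for a canonical version, with long cycles as an obstruction [14]. A decomposition of digraphs for edge-connectivity appears in [4].

We borrow several ideas. Keeping guards small during a top-down construction follows [11]. Cutting along many minimum separators at once and controlling the result by submodularity comes from [13]. Important separators and their count are due to Marx [16] and to Chen, Liu and Lu [6], and the pushing argument in Lemma 2.3 follows Marx and Razgon [17]. Averaging over the translates of a separation is in the spirit of Babai and Szegedy [1]. Apart from Menger's theorem and the standard facts recalled in Section 1.1, the only result we use without proof is a theorem of DeVos and Mohar [9].

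### Organisation of the paper

After an overview of the proof, Chapter 1 shows how rings arise. Chapter 2 constructs the decompositions and derives the corollaries. Chapter 3 lists open problems.

## Overview of the proof

We build the tree from the root. Given a strong set $C$ with a small guard $W$, we need a nonempty bag in $C$ that is invariant under the stabiliser of $C$ and leaves only strong components with small guards.

Suppose first that $W$ is close to the permitted size. If a separation of order at most $k$ splits $W$ evenly, we cut along an invariant family of optimal separations. A remaining component lies on the first side of some of them and on the second side of the others. These two kinds of sides cannot be uncrossed with each other, so we uncross each kind separately. We weight the separators so that we can afford to pay for both kinds.

If $W$ cannot be split evenly, it marks one side of every separation as small. We start with all vertices in the bag and repeatedly exchange the contents of crowded small sides for their neighbourhoods, all at the same time. A counting argument shows that the bag shrinks in each round.

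If $W$ is far below the permitted size, we look at a smallest orbit $\Omega$ in $C$. If $\Omega$ is small, it becomes the bag. If $\Omega$ is large and cannot be split evenly, we use the exchange procedure again. In the remaining case we find a ring.

# Chapter 1. A ring theorem for digraphs

This chapter handles the digraphs that offer no invariant place at which to start cutting. Its result plays the role that the Angry Tri-Separation Theorem plays in [5].

## 1.1 Basics

For a vertex set $X$, let $N^+(X)$ and $N^-(X)$ be its sets of out-neighbours and in-neighbours outside $X$. Put $\partial^\pm(X):=|N^\pm(X)|$. Both functions are submodular:
$$\partial^\pm(X\cap X')+\partial^\pm(X\cup X')\le\partial^\pm(X)+\partial^\pm(X').$$
A strong set that meets $X$ and avoids $N^+(X)$, or meets $X$ and avoids $N^-(X)$, is contained in $X$.

A *$P$–$Q$ separator* is a vertex set meeting every path from $P$ to $Q$. By submodularity, exactly one of the minimum $P$–$Q$ separators leaves an inclusionwise least set of vertices reachable from $P$. We call it the *closest* one.

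A nonempty vertex set $U$ is *broken* in a digraph if some separation of order at most $k$ has at least $|U|/4$ vertices of $U$ on each side.

**Theorem 1.1 (DeVos and Mohar [9, Theorem 1.9]).** *Let $J$ be a finite connected vertex-transitive graph. Let $A$ be a nonempty set of at most half its vertices with $J[A\cup N(A)]$ connected, and put $\kappa:=|N(A)|$. Suppose that $J$ has diameter at least $31(\kappa+1)^2$ and that $|A|>2\kappa^3+\kappa^2$. Then there are positive integers $s,t$ with $st\le\kappa/2$ and a partition of $V(J)$ into cyclically ordered blocks of size $s$, such that adjacent vertices lie in blocks at distance at most $t$.*

## 1.2 Statement and proof of the Ring Theorem

Put $w:=10^7k^3$.

**Theorem 1.2 (Ring Theorem).** *Let $H$ be a strongly connected digraph, let $G$ be a group of automorphisms of $H$, and let $\Omega$ be a smallest orbit of $G$ on $V(H)$. Suppose that $|\Omega|\ge10^9k^4$ and that $\Omega$ is broken in $H$. Then there is a $G$-invariant set $\Gamma\supseteq\Omega$ whose torso in $H$ is a ring of width $w$. Moreover, every strong component of $H-\Gamma$ has a guard in $H$ of size at most $3w$.*

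*Proof.* Put $n:=|\Omega|$, and let $(X,S,Y)$ witness that $\Omega$ is broken. With $g$ uniformly random in $G$, define
$$\delta(u,v):=n\cdot\Pr[\,gu\in X\text{ and }gv\notin X\,],\qquad y(z):=n\cdot\Pr[\,gz\in S\,].$$
Both functions are $G$-invariant, and $\delta$ satisfies the triangle inequality. On $\Omega$ the function $\delta$ is symmetric, because $\Pr[gu\in X]$ is constant there.

For a vertex set $B$, write $y(B):=\sum_{z\in B}y(z)$. Then $y(V(H))\le nk$. Since $\Omega$ is a smallest orbit,
$$y(z)=n\,|S\cap Gz|/|Gz|\le|S\cap Gz|.$$
Hence $y(B)\le k$ whenever $B$ meets each orbit at most once. A path can leave $X$ only through $S$, so
$$\delta(u,v)\le y(\Pi-u)\quad\text{for every path $\Pi$ from $u$ to $v$.}\tag{1}$$

For a vertex $u$, let $\mathrm{Out}(u)$ be the set of last vertices of the shortest paths from $u$ to $\Omega$. Let $\mathrm{In}(u)$ be the set of first vertices of the shortest paths from $\Omega$ to $u$. Distances to and from $\Omega$ are constant on orbits, so each of these paths meets each orbit at most once. By (1),
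$$\delta(a,u)\le k\ \text{ for }a\in\mathrm{In}(u),\qquad\delta(u,b)\le k\ \text{ for }b\in\mathrm{Out}(u).\tag{2}$$
Also, $\delta(u,v)\le k$ for every edge $uv$.

Let $J$ be the undirected graph on $\Omega$ in which distinct $a,b$ are adjacent if $\delta(a,b)\le3k$. The group $G$ acts transitively on $J$. Let $d$ denote distance in $J$. If $u=v$ or $uv$ is an edge of $H$, then
$$d(a,b)\le1\quad\text{for all }a\in\mathrm{In}(u)\text{ and }b\in\mathrm{Out}(v).\tag{3}$$
Consequently,
$$d(b,b')\le2\quad\text{for all }b,b'\in\mathrm{Out}(u)\cup\mathrm{Out}(v).\tag{4}$$
As $H$ is strongly connected and $\mathrm{Out}(a)=\{a\}$ for $a\in\Omega$, it follows that $J$ is connected.

**Sublemma 1.2.1.** *The graph $J$ has diameter at least $n/(16k)$, and its balls of radius $r$ have at most $16k(2r+1)$ vertices.*

*Proof.* Put $p:=|X\cap\Omega|/n$, so that $1/4\le p\le3/4$. For fixed $a\in\Omega$, the average of $\delta(a,b)$ over $b\in\Omega$ is $np(1-p)\ge3n/16$. Since $\delta(a,b)\le3k\,d(a,b)$, the diameter $\Delta$ is at least $n/(16k)$. Along a geodesic of length $\Delta$ we find more than $\Delta/(2r+1)$ disjoint balls of radius $r$. They all have the same size, which gives the second bound. ◇

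**Sublemma 1.2.2.** *There are positive integers $s,t$ with $st\le40k$ and a partition of $\Omega$ into cyclically ordered blocks of size $s$, such that vertices adjacent in $J$ lie in blocks at distance at most $t$.*

*Proof.* Put $R:=3(80k)^3$. The diameter of $J$ exceeds both $2R$ and $31(80k+1)^2$. A ball of radius $2R$ has at most $80kR\le n/2$ vertices. So one of its spheres of radius $R+1,\dots,2R$ has size $\kappa\le80k$. Let $A$ be the ball strictly inside this sphere. Then $|A|>R\ge2\kappa^3+\kappa^2$, and Theorem 1.1 applies. ◇

We now construct cuts in $H$ near every vertex of $\Omega$. For $a\in\Omega$, put
$$\begin{aligned}P_a&:=\{u: a\in\mathrm{In}(u)\},\\ Q_a&:=\{v: d(a,b)\ge2\text{ for some }b\in\mathrm{Out}(v)\},\\ V_a&:=\{z: d(a,b)\le3\text{ for all }b\in\mathrm{Out}(z)\}.\end{aligned}$$
By (3), the set $P_a$ avoids $Q_a$ and lies in $V_a$. By (4), a path from $P_a$ to $Q_a$ stays in $V_a$ up to and including its first vertex in $Q_a$. Let $Z_a$ be the closest minimum $P_a$–$(Q_a\cap V_a)$ separator in $H[V_a]$. Then $Z_a$ meets every path from $P_a$ to $Q_a$ in $H$, and $Z_{ga}=gZ_a$ for all $g\in G$.

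**Sublemma 1.2.3.** $|Z_a|<112k$.

*Proof.* Let $\Pi$ be a path from $u\in P_a$ to $v\in Q_a$, and pick $b\in\mathrm{Out}(v)$ with $d(a,b)\ge2$. By (1) and (2),
$$3k<\delta(a,b)\le2k+y(\Pi).$$
So $y(\Pi)>k$.

By Sublemma 1.2.1, each vertex of $H$ lies in $V_{a'}$ for at most $112k$ vertices $a'\in\Omega$. Since $y(V_{a'})$ does not depend on $a'$, we get $n\,y(V_a)\le112k\cdot nk$. Thus $y(V_a)\le112k^2$, and $H[V_a]$ has fewer than $112k$ disjoint paths from $P_a$ to $Q_a$. Apply Menger's theorem. ◇

Put $\Gamma:=\Omega\cup\bigcup_{a\in\Omega}Z_a$. This set is $G$-invariant. Choose $\varphi(z)\in\mathrm{Out}(z)$ for each $z\in\Gamma$. If $\varphi(z)=b$, then $z=b$ or $z\in Z_a$ for some $a$ with $d(a,b)\le3$. So every fibre of $\varphi$ has at most $(112k)^2$ elements.

We claim that $d(\varphi(u),\varphi(v))\le6$ for every edge $uv$ of the torso of $\Gamma$. Take a path from $u$ to $v$ with no inner vertex in $\Gamma$. If it is a single edge, use (4). Otherwise let $u'$ and $v'$ be its first and last inner vertex, and pick $a\in\mathrm{In}(u')$. The subpath from $u'$ to $v'$ starts in $P_a$ and avoids $Z_a$, so $v'\notin Q_a$. Hence all of $\mathrm{Out}(u')\cup\mathrm{Out}(v')$ is within distance one of $a$. Applying (4) to the edges $uu'$ and $v'v$ proves the claim.

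There are $n/s\ge6t$ blocks in Sublemma 1.2.2. Group them into cyclically consecutive intervals of between $6t$ and $12t$ blocks each. The preimages of these intervals under $\varphi$ have size at most $12st(112k)^2\le w$. By the claim, they witness that the torso is a ring of width $w$.

Finally, let $L$ be a strong component of $H-\Gamma$. Let $Z$ consist of the vertices of $\Gamma$ that can be reached from $L$ by a path with no other vertex in $\Gamma$. Then $Z$ guards $L$. As $H$ is strongly connected, some $u\in\Gamma$ sends a path to $L$ with no other vertex in $\Gamma$. Every vertex of $Z\setminus\{u\}$ is an out-neighbour of $u$ in the torso. So $Z$ lies in three classes of the ring, and $|Z|\le3w$. ∎

# Chapter 2. Decomposing digraphs

We first collect some facts about guards. We then devote one section to broken sets and one to sets that are not broken, and finally assemble the decompositions.

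## 2.1 Guards

Let $C$ be a strong set in $D$. The guards of $C$ are exactly the $N^+(C)$–$N^-(C)$ separators in $D-C$. Write $\gamma(C)$ for the closest minimum one, and put $g(C):=|\gamma(C)|$. The map $C\mapsto\gamma(C)$ commutes with isomorphisms.

**Lemma 2.1.** *Let $C$ be a strong set in $D$, let $W$ be a guard of $C$ of minimum size, and let $\Gamma\subseteq V(D)$.*

1. *If $Z$ guards a set $K$ in $D[C]$, then $W\cup Z$ guards $K$ in $D$.*
2. *Suppose that $g(L)+|W\cap L|<|W|$ for every strong component $L$ of $D-\Gamma$. Then $C\cap\Gamma\ne\emptyset$, and every strong component $K$ of $D[C]-\Gamma$ has $g(K)<g(C)$.*

*Proof.* (1) A strong set that contains $K$ and avoids $W$ lies in $C$. If it also avoids $Z$, it equals $K$.

(2) Let $L$ be the strong component of $D-\Gamma$ containing $K$. A strong set that contains $K$ and avoids $\gamma(L)\cup(W\cap L)$ lies in $L$, and so it avoids both $\Gamma$ and $W$. Hence it lies in $C\setminus\Gamma$ and equals $K$. Thus $g(K)\le g(L)+|W\cap L|<g(C)$. In particular $K\neq C$, so $\Gamma$ meets $C$. ∎

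## 2.2 Splitting a broken set

**Lemma 2.2 (Splitting Lemma).** *Let $W$ be a broken set of $m>12k$ vertices in a digraph $D$. Then there is a set $\Gamma$ of at most $k(m+1)^{3k+3}$ vertices, invariant under all automorphisms that preserve $W$, such that*
$$g(L)+|W\cap L|<m$$
*for every strong component $L$ of $D-\Gamma$.*

*Proof.* The *cost* of a separation $(X,S,Y)$ is
$$3|S|+\max\{|W\cap X|,|W\cap Y|\}.$$
A separation is *optimal* if it has minimum cost among the separations of order at most $k$. Since $W$ is broken, this minimum is at most $3k+3m/4<m$. It follows that both sides of an optimal separation meet $W$.

An optimal separation has $S=N^+(X)$, since moving a vertex of $S\setminus N^+(X)$ to $Y$ would lower the cost. Likewise $S=N^-(Y)$.

**Sublemma 2.2.1.** *If $I$ is an intersection of first sides of optimal separations, then $3\partial^+(I)\le|W\setminus I|$. If $I'$ is an intersection of second sides of optimal separations, then $3\partial^-(I')\le|W\setminus I'|$.*

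Here the empty intersection is $V(D)$.

*Proof.* The function $f(X):=3\partial^+(X)+|W\cap X|$ is submodular. Let $(X,S,Y)$ be optimal and let $X'\supseteq X$. We claim that $f(X')\ge f(X)$.

This is clear if $\partial^+(X')\ge\partial^+(X)$. Otherwise consider the separation $(X',N^+(X'),Y')$, where $Y'$ consists of the remaining vertices. It has order less than $k$, and $Y'\subseteq Y$. So its cost exceeds that of $(X,S,Y)$ by at most $f(X')-f(X)$, and the claim follows from optimality.

For every vertex set $B$, submodularity now gives
$$f(B\cap X)\le f(B)+f(X)-f(B\cup X)\le f(B).$$
By induction, $f(I)\le f(V(D))=m$, which is the first assertion. For the second, reverse all edges. ◇

Let $\mathcal F$ consist of the optimal separations $(X,S,Y)$ for which $X$ is inclusionwise minimal among the optimal separations that induce the same ordered partition of $W$. Let $\Gamma$ be the union of their sets $S$. The family $\mathcal F$ is nonempty, and $\Gamma$ is invariant as required.

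Let $L$ be a strong component of $D-\Gamma$. It lies on one side of each member of $\mathcal F$. Let $I$ be the intersection of the first sides that contain $L$, and let $I'$ be the intersection of the second sides that contain $L$. Then $I\cap I'$ lies on one side of each member of $\mathcal F$, so it avoids $\Gamma$ and misses a vertex of $W$.

A strong set that contains $L$ and avoids $N^+(I)\cup N^-(I')$ lies in $I\cap I'$, and hence equals $L$. So $N^+(I)\cup N^-(I')$ guards $L$. By Sublemma 2.2.1,
$$g(L)+|W\cap L|\le\tfrac23\,|W\setminus(I\cap I')|+|W\cap I\cap I'|<m.$$

It remains to bound $|\Gamma|$. Fix $(X,S,Y)\in\mathcal F$, and put
$$A:=W\cap X,\qquad B:=W\cap Y,\qquad T:=W\cap S,\qquad s:=|S\setminus T|.$$
For the rest of the proof we take neighbourhoods in $D-T$. An *$(A',B')$-set* is a vertex set $X'\supseteq A'$ of $D-T$ such that $X'\cup N^+(X')$ avoids $B'$. Its *order* is $\partial^+(X')$. By submodularity, the $(A',B')$-sets of minimum order are closed under unions and intersections.

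Every $(A,B)$-set $X'$ yields a separation of $D$ with separator $N^+(X')\cup T$ that induces the partition $(A,T,B)$ of $W$. So by the choice of $\mathcal F$, the minimum order of an $(A,B)$-set is $s$, and $X$ is the least $(A,B)$-set of that order.

By Menger's theorem, $D-T$ contains $s$ paths from $A$ to $B$ whose interiors are pairwise disjoint and avoid $A\cup B$. Let $A_0$ and $B_0$ be their sets of first and last vertices. These paths show that every $(A_0,B_0)$-set has order at least $s$.

For $a\in A$, let $X_a$ be the least $(A_0\cup\{a\},B_0)$-set of minimum order. It has order $s$ and lies in $X$. All the $X_a$ are $(A_0,B_0)$-sets of minimum order, so their union also has order $s$. This union contains $A$ and lies in $X$, so it is an $(A,B)$-set and equals $X$. Therefore
$$S\subseteq\bigcup_{a\in A}\big(T\cup N^+(X_a)\big).$$
Each set in this union has at most $k$ elements. It is determined by the three sets $T$, $A_0\cup\{a\}$ and $B_0$, each of which consists of at most $k+1$ vertices of $W$. Hence $|\Gamma|\le k(m+1)^{3k+3}$. ∎

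## 2.3 Thinning around a set that is not broken

**Lemma 2.3 (Thinning Lemma).** *Let $U$ be a set of $m\ge4k$ vertices that is not broken in a digraph $H$. Then there is a $(k^24^k,k)$-unbreakable set $\Gamma$ in $H$, invariant under all automorphisms that preserve $U$, with the following property. Every strong component of $H-\Gamma$ contains fewer than $m/4$ vertices of $U$ and has a guard in $H$ of size at most $k+k^24^k$.*

*Proof.* Call a set $X$ *out-small* if $\partial^+(X)\le k$ and $|X\cap U|<m/4$. Define *in-small* with $\partial^-$ in place of $\partial^+$, and call sets of either kind *small*. Every separation of order at most $k$ has a small side. Moreover:

$(*)$ *If $X$ and $X'$ are out-small and $\partial^+(X\cup X')\le k$, then $X\cup X'$ is out-small.*

Indeed, more than $m/2-k\ge m/4$ vertices of $U$ lie outside $X\cup X'$ and its out-neighbourhood, and $U$ is not broken.

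A set $X$ is *rooted at* $v\in X$ if every vertex of $X$ is reachable from $v$ in $H[X]$. A *$v$-set* is an out-small set rooted at $v$. A $v$-set $X$ is *important* if no $v$-set $X'\supsetneq X$ has $\partial^+(X')\le\partial^+(X)$. The usual count of important separators carries over to this setting.

**Sublemma 2.3.1.** *For every vertex $v$ there are at most $4^k$ important $v$-sets.*

*Proof.* Let $P$ be rooted at $v$ and let $Z$ be disjoint from $P$. Write $\iota(P,Z)$ for the number of important $v$-sets $X\supseteq P$ with $Z\subseteq N^+(X)$.

For $X$ disjoint from $Z$, put $\partial_Z(X):=|N^+(X)\cup Z|$. This function is submodular. Let $\mathcal X(P,Z)$ consist of the $v$-sets $X\supseteq P$ that avoid $Z$ and have $\partial_Z(X)\le k$.

If $\iota(P,Z)>0$, then $\mathcal X(P,Z)$ is nonempty. Let $\ell$ be the minimum of $\partial_Z$ on it, so that $|Z|\le\ell\le k$. We show by induction on $2k-\ell-|Z|$ that
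$$\iota(P,Z)\le2^{2k-\ell-|Z|}.$$
The sublemma is the case $P=\{v\}$ and $Z=\emptyset$.

Choose $R\in\mathcal X(P,Z)$ inclusionwise maximal with $\partial_Z(R)=\ell$. Let $X$ be any set counted by $\iota(P,Z)$, and let $X^\circ$ consist of the vertices reachable from $v$ in $H[X\cap R]$. Either $X^\circ\in\mathcal X(P,Z)$ or $\partial_Z(X^\circ)>k$. In both cases $\partial_Z(X\cap R)\ge\partial_Z(X^\circ)\ge\ell$. By submodularity,
$$\partial^+(X\cup R)\le\partial_Z(X\cup R)\le\partial_Z(X)=\partial^+(X).$$
So $X\cup R$ is a $v$-set by $(*)$. As $X$ is important, $R\subseteq X$.

If $N^+(R)\subseteq Z$, then $X=R$, and so $\iota(P,Z)\le1$. Otherwise pick $z\in N^+(R)\setminus Z$. It lies in $X$ or in $N^+(X)$, whence
$$\iota(P,Z)\le\iota(R\cup\{z\},Z)+\iota(R,Z\cup\{z\}).$$
If the first term is nonzero, its value of $\ell$ is larger, by the maximality of $R$. If the second term is nonzero, its value of $\ell$ is no smaller and its set $Z$ is larger. Induction completes the proof. ◇

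Put $b:=k4^k$. Let $B(v)$ be the union of the sets $N^+(X)$ over all important $v$-sets $X$. Then $|B(v)|\le b$.

Given a vertex set $\Gamma$, call an out-small set $X$ *heavy* if it meets $\Gamma$ and every $z\in N^+(X)$ lies in $B(v)$ for more than $b$ vertices $v\in X\cap\Gamma$.

**Sublemma 2.3.2.** *If some out-small set contains more than $kb$ vertices of $\Gamma$, then there is a heavy set.*

*Proof.* Among the out-small sets $X$ with $|X\cap\Gamma|>b\,\partial^+(X)$, choose one with $\partial^+(X)$ minimum, and subject to this with $X$ inclusionwise maximal. Then $X$ meets $\Gamma$, and no out-small set $X'\supsetneq X$ has $\partial^+(X')\le\partial^+(X)$.

For $v\in X$, let $X_v$ consist of the vertices reachable from $v$ in $H[X]$. Then $N^+(X_v)\subseteq N^+(X)$, so $X_v$ is a $v$-set. We claim that it is important. Let $X'\supseteq X_v$ be a $v$-set with $\partial^+(X')\le\partial^+(X_v)$. Since $N^+(X_v)\subseteq X'\cup N^+(X')$, we have
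$$N^+(X\cup X')\subseteq\big(N^+(X)\setminus N^+(X_v)\big)\cup N^+(X').$$
So $\partial^+(X\cup X')\le\partial^+(X)$. By $(*)$ and the choice of $X$, we get $X'\subseteq X$, and hence $X'=X_v$. This proves the claim. In particular, $N^+(X_v)\subseteq B(v)$.

Suppose that $X$ is not heavy. Then some $z\in N^+(X)$ lies in $B(v)$ for at most $b$ vertices $v\in X\cap\Gamma$. Let $X''$ be the union of the sets $X_v$ over all other $v\in X\cap\Gamma$. Then $X''\subseteq X$ and $N^+(X'')\subseteq N^+(X)\setminus\{z\}$. Moreover,
$$|X''\cap\Gamma|>b\,(\partial^+(X)-1)\ge b\,\partial^+(X'').$$
This contradicts the minimality of $\partial^+(X)$. ◇

Call a set $\Gamma$ *valid* if every strong component of $H-\Gamma$ lies in a small set. We start with the valid set $\Gamma=V(H)$.

If some out-small set contains more than $kb$ vertices of $\Gamma$, replace $\Gamma$ by
$$\Gamma':=\Big(\Gamma\setminus\bigcup_{X\text{ heavy}}X\Big)\cup\bigcup_{X\text{ heavy}}N^+(X).$$
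The set $\Gamma'$ is valid. Indeed, a strong component of $H-\Gamma'$ that meets a heavy set lies in that set. Any other strong component avoids $\Gamma$, and so it lies in a strong component of $H-\Gamma$.

The set $\Gamma'$ is also smaller than $\Gamma$. Let $E$ be the set of vertices of $\Gamma$ that lie in heavy sets. It is nonempty by Sublemma 2.3.2. Each vertex of $\bigcup_{X\text{ heavy}}N^+(X)$ lies in more than $b$ of the sets $B(v)$ with $v\in E$, and these sets have size at most $b$. So there are fewer than $|E|$ such vertices.

If no out-small set contains more than $kb$ vertices of $\Gamma$ but some in-small set does, perform the same step with all edges reversed. Repeat as long as either step applies. The process terminates and involves no choices, so its outcome $\Gamma$ is invariant.

Now every small set contains at most $kb=k^24^k$ vertices of $\Gamma$. Hence $\Gamma$ is $(k^24^k,k)$-unbreakable. Each strong component of $H-\Gamma$ lies in a small set $X$. It is guarded by $(X\cap\Gamma)\cup N^+(X)$ if $X$ is out-small, and by $(X\cap\Gamma)\cup N^-(X)$ if $X$ is in-small. ∎

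## 2.4 Proof of Theorem 1

Put $M:=10^9k^44^k$. Call a strong set $C$ in $D$ *tame* if $g(C)\le2M$. Let $G_C$ be the setwise stabiliser of $C$ in $\mathrm{Aut}(D)$.

**Proposition 2.4.** *Every tame set $C$ has a nonempty $G_C$-invariant subset $\beta$ such that all strong components of $D[C]-\beta$ are tame and one of the following holds:*

1. *$\beta$ is $(k^24^k,k)$-unbreakable in $D$;*
2. *the torso of $\beta$ in $D[C]$ is a ring of width $w$;*
3. *$|\beta|\le k(2M+1)^{3k+3}$.*

*Proof.* Put $W:=\gamma(C)$ and $m:=|W|$. The set $W$ is $G_C$-invariant.

**Case 1:** $m>M$. If $W$ is broken in $D$, take $\Gamma$ from the Splitting Lemma. Otherwise take $\Gamma$ from the Thinning Lemma, applied with $H=D$ and $U=W$. In both cases, every strong component $L$ of $D-\Gamma$ satisfies $g(L)+|W\cap L|<m$. In the second case this holds because $k+k^24^k+m/4<m$.

Put $\beta:=C\cap\Gamma$. By Lemma 2.1(2), the set $\beta$ is nonempty and leaves only tame components. It satisfies (3) in the first case and (1) in the second.

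**Case 2:** $m\le M$. Put $H:=D[C]$, and let $\Omega$ be a smallest orbit of $G_C$ on $C$. By Lemma 2.1(1), a strong component of $H-\beta$ is tame if it has a guard in $H$ of size at most $M$. There are three possibilities.

* If $|\Omega|\le M$, put $\beta:=\Omega$. It guards every strong component of $H-\beta$ in $H$, and (3) holds.
* If $|\Omega|>M$ and $\Omega$ is not broken in $H$, let $\beta$ be the set from the Thinning Lemma with $U=\Omega$. It is nonempty, since no strong component of $H-\beta$ contains all of $\Omega$. The guards have size at most $k+k^24^k\le M$. Every separation of $D$ restricts to a separation of $H$ of no larger order, so (1) holds.
* If $|\Omega|>M$ and $\Omega$ is broken in $H$, let $\beta$ be the set from the Ring Theorem. The guards have size at most $3w\le M$, and (2) holds. ∎

*Proof of Theorem 1.* From each orbit of $\mathrm{Aut}(D)$ on the tame sets, pick one set $C$ and choose $\beta(C)$ by Proposition 2.4. For $\psi\in\mathrm{Aut}(D)$, put $\beta(\psi C):=\psi\beta(C)$. This is well defined because $\beta(C)$ is $G_C$-invariant.

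The set $V(D)$ is tame, and we make it the cone of the root. A node with cone $C$ receives the bag $\beta(C)$, the guard $\gamma(C)$, and one child for every strong component of $D[C]-\beta(C)$. As the bags are nonempty, the construction terminates. The result is a directed tree-decomposition with the required guards and bags, and it is invariant under $\mathrm{Aut}(D)$.

Carry out this construction for one digraph in each isomorphism class, and transport it to the other members along isomorphisms. By invariance, the result does not depend on the isomorphism used. So the decomposition is canonical. ∎

## 2.5 Proof of Theorem 2

It suffices to show the following. Every strong set $C$ with $g(C)\le3k+1$ has a nonempty $(k,k)$-unbreakable subset $\beta$ such that all strong components $K$ of $D[C]-\beta$ have $g(K)\le3k+1$.

If $g(C)\le3k$, let $\beta$ be a single vertex and use Lemma 2.1(1). So let $W:=\gamma(C)$ have size $3k+1$. By Lemma 2.1(2), it is enough to find a $(k,k)$-unbreakable set $\Gamma$ with $g(L)+|W\cap L|\le3k$ for every strong component $L$ of $D-\Gamma$. We can then put $\beta:=C\cap\Gamma$.

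Suppose that some separation $(X,S,Y)$ of order at most $k$ has more than $k$ vertices of $W$ on each side. Then $\Gamma:=S$ works, since $g(L)\le k$ and $|W\cap L|\le2k$.

Otherwise, call a set $X$ *small* if $|X\cap W|\le k$ and one of $\partial^+(X)$ and $\partial^-(X)$ is at most $k$. Every separation of order at most $k$ has a small side. Choose $\Gamma$ of minimum size such that every strong component of $D-\Gamma$ lies in a small set.

Let $X$ be small, with $\partial^+(X)\le k$ say. The set $(\Gamma\setminus X)\cup N^+(X)$ has the same property as $\Gamma$, since each strong component that it leaves either lies in $X$ or avoids $\Gamma$. By minimality, $|X\cap\Gamma|\le k$. Hence $\Gamma$ is $(k,k)$-unbreakable.

Furthermore, a strong component $L$ of $D-\Gamma$ inside $X$ is guarded by $(X\cap\Gamma)\cup N^+(X)$. So $g(L)+|W\cap L|\le2k+k$. ∎

## 2.6 Proof of the corollaries

Choose $q=2^{O(k^2)}$ with $q\ge\max\{k,w\}$ so that, in Theorem 1, all guards have size at most $q$ and every bag is $(q,k)$-unbreakable or has a ring of width $w$ as its torso.

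*Proof of Corollary 3.* Put $r:=6q$. Suppose that two havens $h,h'$ of order at least $r$ differ on a set $Z_0$ of size at most $k$ but are not distinguished by the decomposition. Let $t$ be a deepest node with $h(\gamma(t))=C_t$. Such a node exists, since the root qualifies. Then $t$ is also a deepest node with $h'(\gamma(t))=C_t$. We claim:

$(\dagger)$ *If $\gamma(t)\subseteq Z$ and $|Z|\le4q$, then both $h(Z)$ and $h'(Z)$ meet $\beta(t)$.*

Indeed, suppose that $h(Z)$ avoids $\beta(t)$. Then it lies in the cone $C_s$ of a child $s$ of $t$. The nonempty set $h(Z\cup\gamma(s))$ lies in both $h(Z)$ and $h(\gamma(s))$. So $h(\gamma(s))=C_s$, contrary to the choice of $t$. The same argument applies to $h'$.

Suppose that $\beta(t)$ is $(q,k)$-unbreakable. The distinct strong components $h(Z_0)$ and $h'(Z_0)$ of $D-Z_0$ lie on different sides of a separation with separator $Z_0$. One side $X$ contains at most $q$ vertices of $\beta(t)$. Then $Z:=Z_0\cup\gamma(t)\cup(X\cap\beta(t))$ contradicts $(\dagger)$ for the haven that points to $X$.

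So the torso of $\beta(t)$ is a ring, with classes $R_1,\dots,R_m$ in cyclic order. Put $Z_i:=\gamma(t)\cup R_1\cup R_i$. By $(\dagger)$, the set $h(Z_i)\cap\beta(t)$ is nonempty. It is strong in the torso and avoids $R_1\cup R_i$. So it lies either in the classes before $R_i$ or in the classes after $R_i$.

The latter holds for $i=1$ and fails for $i=m$. Hence it holds for some $i$ and fails for $i+1$. Then $h(Z_i\cup Z_{i+1})$, which lies in $h(Z_i)\cap h(Z_{i+1})$, avoids $\beta(t)$. This contradicts $(\dagger)$. ∎

*Proof of Corollary 4.* It suffices to show that a $(q,k)$-unbreakable set $\beta$ with $|\beta|>4q+2k$ yields a haven of order $k+1$.

Given $Z$ with $|Z|\le k$, order the strong components of $D-Z$ so that no edge goes from an earlier one to a later one. Let $h(Z)$ be the first component that, together with its predecessors, contains more than $q$ vertices of $\beta$. By unbreakability, the later components contain at most $q$ vertices of $\beta$ in total. So $h(Z)$ contains at least $|\beta|-2q-k>|\beta|/2$ of them.

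Any two of the sets $h(Z)$ therefore intersect. For $Z\subseteq Z'$ this gives $h(Z')\subseteq h(Z)$, so $h$ is a haven. ∎

# Chapter 3. Outlook

The gap between Theorems 1 and 2 comes from two counts: the $4^k$ important sets in the Thinning Lemma, and the number of separators in the Splitting Lemma. The Ring Theorem has polynomial bounds already.

**Open Problem 3.1.** Does Theorem 1 hold with all bounds polynomial in $k$?

The sets in the Splitting Lemma and the Thinning Lemma are defined explicitly. The automorphism group is used only in Case 2 of Proposition 2.4.

**Open Problem 3.2.** For fixed $k$, can a canonical decomposition as in Theorem 1 be computed in polynomial time?

For small $k$, one may hope for exact statements in the manner of [5, 12].

**Open Problem 3.3.** Find an exact canonical decomposition of strongly 2-connected digraphs along separations of order two, with an explicit list of basic pieces.
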